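# Re-entrant Stability of Compact Localized States on a Pyrochlore Lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the spectral stability of the compact six-site state of the discrete nonlinear Schrödinger (DNLS) equation on the infinite pyrochlore lattice. At every propagation constant $\mu$, we reduce the eigenvalue problem to three scalar equations built from explicit hypergeometric functions. In the focusing case, numerical work had indicated instability from the linear limit $\mu=-8$ up to $\mu\approx16$. We prove that the state in fact regains stability in a window inside the linear band, with instability on both sides. We also prove that there is a sharp final threshold $\mu_*\in(15.1,15.8)$ and characterize it exactly. In the defocusing case we count the unstable eigenvalues at every amplitude.

## I. Introduction

Flat bands support compact eigenstates. Those of uniform modulus remain exact solutions when an onsite nonlinearity is added [2–4]. Their stability is delicate, because they can resonate with both the flat and the dispersive bands.

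The most complete theory is that of Shi, Parker, Kevrekidis and Weinstein [5]. For a defocusing nonlinearity and a single flat band, they split the linearization into symmetry sectors and obtained a sharp criterion in terms of the flat-band projection. They listed the focusing case and the pyrochlore lattice as open directions. Danieli, Maluckov and Flach [4] studied one-dimensional networks. They associated resonance with a dispersive band with instability, while noting that the resulting instability tongues shrink with system size (see also [6]).

The pyrochlore hexagon was examined by Palmero Ramos, Saxena and Kevrekidis [1], numerically and near the anti-continuum limit. In the focusing case they reported oscillatory instability for $-8<\mu\lesssim16$, including the whole linear band $[-8,0]$. Their analytical estimate of the threshold was $\mu=8$. In the defocusing case they reported instability and two pitchfork bifurcations.

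Here we treat the infinite lattice without a small parameter. We use the sector decomposition of [5] and known formulas for the diamond-lattice Green function [7–9]. The new step is to control the focusing problem on the continuous spectrum itself. This reveals a stable window inside the band and yields the exact upper threshold.

Section II states the results and derives and estimates the reduced equations. Section III proves the theorems, and Section IV discusses what remains open. No numerical spectra are used. All decimals are values of, or bounds for, explicit expressions in elementary and gamma functions.

## II. Model and Theoretical Setup

We consider
$$i\dot u_n+(Au)_n+\gamma|u_n|^2u_n=0,\qquad\gamma=\pm1,\tag{1}$$
where $A+6$ is the pyrochlore adjacency matrix. Pyrochlore sites are the bonds of the diamond lattice. Let $x_0,\dots,x_5$ be consecutive vertices of a diamond hexagon, and let $n_j$ be the bond $x_jx_{j+1}$. With $g=\mu+8$ and $\gamma g>0$, the compact state is
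$$u=e^{i\mu t}\sqrt{|g|}\,\sum_j(-1)^j\delta_{n_j}.$$

Put $H=A+8$, and let $\chi$ project onto the six sites. Linearization on $\ell^2$, with exponent $\lambda=i\omega$, gives
$$(H-g\mp\omega)\xi_\pm+g\chi(2\xi_\pm+\xi_\mp)=0.\tag{2}$$
This is a finite-rank perturbation of a self-adjoint problem, so its nonreal spectrum consists of eigenvalues. The state is *spectrally stable* if there are none, and *unstable* otherwise.

**Theorem 1 (focusing case).** There is a number $\mu_*\in(15.1,15.8)$, equal to $g_3-8$ with $g_3$ defined in Eq. (17), such that the state is

- (a) unstable, with a double real eigenvalue $\lambda>0$, for $-8<\mu\le-7.5$;
- (b) spectrally stable for $-5.1\le\mu\le-5$;
- (c) unstable for $-3\le\mu<\mu_*$;
- (d) spectrally stable for $\mu\ge\mu_*$.

**Theorem 2 (defocusing case).** For every $\mu<-8$, all unstable eigenvalues $\lambda$ are real. There are two thresholds $\mu_2,\mu_3<-8$ such that the number of positive eigenvalues is $2+2\cdot\mathbf 1_{\mu<\mu_2}+\mathbf 1_{\mu<\mu_3}$.

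### A. Linear spectrum and reduced eigenvalue problem

Let $T$ be the diamond adjacency matrix. Let $B$ be the incidence operator, with bonds oriented from one sublattice to the other. Then $H=B^*B$ and $BB^*=4-T$. The spectrum of $H$ is $[0,8]$, with the flat bands at $0$, and
$$(H-z)^{-1}=z^{-1}\big[B^*(E-T)^{-1}B-1\big],\qquad E=4-z.$$

Put $e_k=6^{-1/2}\sum_j(-1)^je^{i\pi jk/3}\delta_{n_j}$. Then $Be_k$ is a Fourier mode on $x_0,\dots,x_5$ with squared norm $h_k=2-2\cos(\pi k/3)$, so $(h_1,h_2,h_3)=(1,3,4)$. By symmetry, $(E-T)^{-1}$ restricted to these vertices is a symmetric circulant matrix. Call its entries $G_0,\dots,G_3$. It follows that $\langle e_j,(H-z)^{-1}e_k\rangle=\delta_{jk}m_k(z)$, where
$$m_k=\frac{h_kr_k-1}{z},\qquad r_k=G_0+2\cos\tfrac{\pi k}3\,G_1+2\cos\tfrac{2\pi k}3\,G_2+(-1)^kG_3.\tag{3}$$

For nonreal $\omega$, apply the resolvents of $H$ to (2) and project onto $e_k$. This gives a $2\times2$ system, whose determinant vanishes exactly when
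$$D_k(\omega):=W_k(g+\omega)\,W_k(g-\omega)=1,\qquad W_k=2+3g\,m_k.\tag{4}$$
For $k=0$ we have $m_0=-1/z$, and the only root is $\omega=0$. Also $m_{6-k}=m_k$. Hence *the state is unstable if and only if (4) has a root with $\operatorname{Im}\omega>0$ for some $k\in\{1,2,3\}$.* Note that $D_k(-\bar\omega)=\overline{D_k(\omega)}$.

### B. Green functions

Write $G=G_0=\sum_nd_nE^{-2n-1}$, where $d_n=1,4,28,256,\dots$ are the Domb numbers. We use two known facts [8,9], the second combined with Clausen's identity:
$$(n+1)^3d_{n+1}=2(2n+1)(5n^2+5n+2)d_n-64n^3d_{n-1},$$
$$G=\frac{E}{E^2-16}\,{}_2F_1\big(\tfrac16,\tfrac13;1;Y^{-1}\big)^2,\qquad Y=\frac{(16-E^2)^3}{108E^4}\qquad(E>4).\tag{5}$$

Square brackets denote boundary values at $z=4-E+i0$. We write $G[E]=\varphi+if$, with $\varphi$ odd and $f$ even.

For $2\le E\le4$, the connection formula at infinity [10] gives
$$\varphi=G_*wF_1^2-\kappa(w^5-w^{-1})F_2^2,\qquad f=\frac{R}{\pi E}F_1F_2.\tag{6}$$
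Here $w=(4/E)^{1/3}$, $R=\sqrt{16-E^2}$, $F_1={}_2F_1(\frac16,\frac16;\frac56;Y)$, $F_2={}_2F_1(\frac13,\frac13;\frac76;Y)$, and
$$G_*=\frac{\Gamma(1/6)^2}{432^{1/3}\,\Gamma(1/3)^2\,\Gamma(5/6)^2}\approx0.448220,\qquad\kappa=\frac1{4\pi^2G_*}\approx0.056513.$$

For $0<E\le2$, let $K(x)={}_2F_1(\frac13,\frac23;1;x)$. The hypergeometric factor in (5) equals $K(x)$ when $4x(1-x)=1/Y$, that is, when
$$1-2x=(E^2+32)(E^2-4)^{1/2}(E^2-16)^{-3/2}.$$
As $E$ decreases and passes below $4$ and $2$, the point $x$ crosses the cut $(1,\infty)$ upward and ends in $(\frac12,1)$. Thus $K(x)$ continues to $K(x)-i\sqrt3K(1-x)$, and
$$G[E]=\frac{E}{16-E^2}\big(\sqrt3\,K(s)+iK(1-s)\big)^2,\qquad4s(1-s)=Y^{-1},\quad0<s\le\tfrac12.\tag{7}$$
These formulas show that $G$ extends continuously to the real axis from either side.

**Lemma 1.** There is an even function $Q$ with
$$\begin{aligned}24r_1&=(16-E^2)(2+E)G+2E-6-Q,\\24r_2&=(16-E^2)(2-E)G+2E+6+Q,\\24r_3&=(4-E)(E^2+2)G-4E+12-Q,\end{aligned}\tag{8}$$
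$$Q'=2(4-E^2)G,\qquad Q[0]=24/\pi^2,\qquad Q[4]=-16G_*-24\kappa\approx-8.52784.\tag{9}$$

*Proof.* The resolvent equation gives $4G_1=EG-1$ and $12G_2=(E^2-4)G-E$.

For $G_3$, average over four independent unit phases $\zeta_j$. Put $S=\sum\zeta_j$ and $X=|S|^2$, so that $d_n=\langle X^n\rangle$. Three consecutive hexagon bonds have distinct directions. Hence $G_3=\sum_{n\ge1}a_nE^{-2n}$ with $a_n=\langle\zeta_1\zeta_2\bar\zeta_3\bar SX^{n-1}\rangle$.

Let $b_n=\langle\zeta_1^2\bar S^2X^{n-1}\rangle$. Expanding $S^2\bar S$ gives $d_{n+1}=6d_n+24a_n+4b_n$. The derivative of $\zeta_1\bar SX^n$ in the phase of $\zeta_1$ has zero mean, which gives $4n(d_n-b_n)=d_{n+1}-4d_n$. Therefore
$$24G_3=(E^3-10E)G+Q,\qquad Q=6-E^2+\sum_{n\ge1}\frac{d_{n+1}-4d_n}{n}E^{-2n}.$$
This proves (8) and the formula for $Q'$.

Comparing coefficients, the Domb recurrence gives
$$-4Q=E(E^2-4)(E^2-16)G''+(E^4-64)G'+(3E^3-32E+64/E)G.$$
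At $E=4$ only the analytic part $\varphi$ contributes a constant term, so $-4Q[4]=192\varphi'(4)+80G_*$. By (6), $\varphi'(4)=\kappa/2-G_*/12$. Near $0$, Eq. (7) gives $G=EP(\ln E)+O(E^3\ln^2E)$, where $P$ is quadratic with leading coefficient $-3/(4\pi^2)$. Hence $-4Q[0]=64P''$. ∎

The flat-band weights $p_k=1-h_kr_k[4]$, which are the spectral weights of $e_k$ at $z=0$, are therefore
$$p_1=\frac{22+Q[4]}{24}\approx0.5613,\quad p_2=-\frac{6+Q[4]}8\approx0.3160,\quad p_3=\frac{10+Q[4]}6\approx0.2454.\tag{10}$$

Let $I_k=\operatorname{Im}m_k[E]$. Let $q=\operatorname{Im}Q[E]$, which is odd. For $0\le E\le4$, Eq. (9) gives
$$q=2\int_0^E(4-y^2)f\,dy=2\int_E^4(y^2-4)f\,dy\ge0.$$
From (3) and (8),
$$8I_2=(4+E)(2-E)f+\frac q{4-E},\quad6I_3=(E^2+2)f-\frac q{4-E},\quad4I_1=I_3+(1+E)f,\tag{11}$$
and $r_1[-E]=-\overline{r_2[E]}$.

### C. Bounds on the continuous spectrum

For $0<E\le2$, put
$$\ell=\ln\frac8E,\qquad f_0=\frac{3E\ell}{4\pi},\qquad q_0=\frac3{2\pi}\Big[E^2(2\ell+1)-\frac{E^4(4\ell+1)}{16}\Big],$$
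and $N=(16-E^2)(2-E)f_0+q_0$.

**Lemma 2.**

(a) For $0<E\le2$ we have $I_3[E]>0$ and
$$I_1[E]\ge\frac{(1+E)f_0}4,\qquad I_2[E]\ge\frac N{8(4-E)},$$
$$I_1[-E]\ge\frac N{24(4+E)},\qquad I_2[-E]\ge\frac{3(4-E)(1+E)f_0}{4(4+E)}.$$
On any subinterval, each right-hand side is smallest at an endpoint.

(b) For $1\le E\le2$ we have $I_1[E]\ge0.278$, $I_3[E]\ge0.121$, $I_2[-E]\ge0.5$ and $I_3[-E]\ge0.308$. Also $I_3\ge0.093$ on $[0.9,1]$.

(c) As functions of $E$:

- $\operatorname{Re}m_1\le-0.274$ on $[-0.15,0.15]$;
- $\operatorname{Re}m_2\ge-0.05$ on $[-0.6,0]$, and $\operatorname{Re}m_2\ge-0.115$ on $[0,0.1]$;
- $\operatorname{Re}m_3\ge0.046,\ -0.105,\ -0.134$ on $[-1,0.2]$, $[0,0.9]$, $[0,1]$, respectively.

(d) $24\operatorname{Re}r_2\ge1.39$ on $[0,2]$, and $24\operatorname{Re}r_1\le-4.5$ on $[0,1]$.

*Proof.* Put $\nu=E^2/16$. Then $s\le1/(2Y)\le8\nu^2\le2\nu$, and
$$\Lambda:=\ln(27/s)=4\ell+3\ln(1-\nu)+\ln(1-s).$$
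If $K(s)=\sum c_ns^n$, then $K(1-s)=\frac{\sqrt3}{2\pi}\sum c_ns^n(\beta_n-\ln s)$ with $0<\beta_n\le\beta_0=\ln27$ [10]. Hence
$$\tfrac{\sqrt3}{2\pi}\Lambda\le K(1-s)\le\tfrac{\sqrt3}{2\pi}K(s)\Lambda.$$

Since $K(s)\ge1+2s/9$ and $\Lambda\ge\ln54$,
$$K(s)\Lambda\ge4\ell-3.46\nu-1.39s+0.88s\ge4\ell(1-\nu).$$
Convexity and $K(\frac12)^2<1.345$ give $K(s)^2\le1+5.6\nu^2$. Also $(1-4\nu)(1+5.6\nu^2)\le(1-\nu)(1-2.8\nu)$. Thus (7) yields
$$f\ge f_0,\qquad(4-E^2)f\le(4-0.7E^2)f_0.\tag{12}$$

Integrating (12) gives $q\ge q_0$. On $(0,1]$ it gives $q\le5Ef_0$ and $q\le2.27$. For $E=1+d\in[1,2]$, the tangents to the concave functions $f_0$ and $4-0.7E^2$ at $E=1$, and the chord of $f_0$, give
$$q\le2.27+3.32d,\qquad f\ge0.496+0.165d.$$

Inserting these bounds in (11) proves the inequalities in (a) and (b). For example, on $[1,2]$,
$$(3-d)(6I_3-0.73)\ge(9+3d)(0.496+0.165d)-4.46-2.59d\ge0,$$
$$8I_2[-E]\ge(9-d^2)(0.496+0.165d)-\tfrac15(2.27+3.32d)\ge4,$$
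and $6I_3[-E]\ge3f_0(1)+q_0(1)/6$.

The endpoint property holds because the first and last bounds in (a) are log-concave, and $N$ is concave:
$$\tfrac{4\pi}3N''=-\ell(24+12E-6E^2)-32/E+40+10E-5E^2\le-33-16+45<0.$$

For the real parts, (7) gives
$$-\varphi\le\frac{3(1+5.6\nu^2)}{16-E^2}\,E\Big(\frac{4\ell^2}{\pi^2}-1\Big)$$
wherever the right side is positive, and $\varphi\ge0$ otherwise. The function $E(4\ell^2/\pi^2-1)$ rises to a maximum below $1.061$ near $E=0.457$ and then decreases. Treating $[0,1]$, $[1,1.2]$ and $[1.2,2]$ separately gives $\varphi\ge-0.22$. On $[0,1]$ we have $\Lambda\ge\ln864>2\pi K(s)$, so $\varphi\le0$. With (9), we obtain
$$\begin{gathered}\varphi\ge-0.22,\quad\operatorname{Re}Q\ge2.43-1.76E\quad\text{on }[0,2],\\\varphi\le0,\quad\operatorname{Re}Q\le2.432\quad\text{on }[0,1],\\|\varphi|\le0.128\ \text{ on }[0,0.1],\qquad|\varphi|\le0.153\ \text{ on }[0,0.15].\end{gathered}\tag{13}$$
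Parts (c) and (d) follow by inserting (13) into (8) and into
$$24m_1=(4+E)(2+E)G+\frac{2E-30-Q}{4-E},$$
$$8m_2=(4+E)(2-E)G+\frac{2E-2+Q}{4-E},\qquad6m_3=(E^2+2)G+\frac{6-4E-Q}{4-E}.\qquad∎$$

**Lemma 3.** Let $2\le E<4$ and $z=4-E$.

(a) $I_1\ge0.105R$, $I_3\ge0.0233R$ and $I_2\ge0.058z^{3/2}$. For $z\le1$, $I_2\ge0.063z^{3/2}$.

(b) For $z\le3/4$,
$$24\operatorname{Re}m_1\le-\frac{13.47}z+9.12-2.67z,$$
$$8\operatorname{Re}m_2\le-\frac{2.527}z+1.77+0.83z,\qquad6\operatorname{Re}m_3\le-\frac{1.472}z+1.51.$$
The right-hand sides increase with $z$.

(c) $24\operatorname{Re}r_2\ge4.5$.

*Proof.* Here $Y\in(0,1]$ decreases with $E$. Put $\Phi=F_1F_2$. Gauss's summation at $Y=1$ and convexity give
$$1\le F_1^2\le1+0.191Y,\qquad1\le F_2^2\le1+0.666Y,\qquad1\le\Phi\le1+0.41Y.$$
Let $J=2\int_E^4(y^2-4)\sqrt{16-y^2}\,dy/y$, so that $J\le\pi q\le\Phi J$. Changing variables,
$$J=2\int_0^R\rho^2\Big(1-\frac4{16-\rho^2}\Big)d\rho\le\frac{R^3}2-\frac{R^5}{160}.$$
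Therefore
$$6I_3\ge\frac{\Phi R}\pi\Big[\frac{(E-2)^2}{2E}+\frac{(4+E)^2(4-E)}{160}\Big]\ge\frac{0.44R}\pi.$$
With $d=E-2$, the last step is $3.2-22.4d+48d^2-12d^3-d^4\ge0$ on $[0,2]$. The bound on $I_1$ then follows from (11).

For $I_2$, Eq. (11) gives $8\pi zI_2\ge J-\Phi R^3(E-2)/E$. Differentiation shows that
$$J-\frac{R^3(E-2)}E=\int_E^4(4-y)^{3/2}\sqrt{4+y}\,\Big(1+\frac8{y^2}\Big)dy\ge1.697z^{5/2}.$$
The remaining term, with the factor $\Phi-1$, is at most $z^{5/2}$ times
$$0.0038\,z^2(2-z)(8-z)^{9/2}(4-z)^{-5}.$$
This function increases on $[0,1]$ and is below $0.1$ there. On $[1,2]$ it is below $0.224$, because $z^2(2-z)(4-z)^{-3}\le2/27$ and $(8-z)^{9/2}(4-z)^{-2}<794$. This proves (a).

The function $G_*w-\kappa(w^5-w^{-1})$ is concave in $w$. At $E=3.25$ its value is $0.45319\ldots$ and its slope lies in $(0,0.0264)$. With the bounds on $F_1$ and $F_2$, this gives $0.447\le\varphi\le0.455$ for $z\le3/4$, and $0.34\le\varphi\le0.57$ throughout. By (9), $\operatorname{Re}Q-Q[4]$ equals $z(24-8z+2z^2/3)$ times a weighted mean of $\varphi$. Substitution gives (b). It also gives
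$$24\operatorname{Re}r_2\ge5.472-2.96z+2.98z^2-0.344z^3\ge4.5.\qquad∎$$

These lemmas, together with (11) and $r_1[-E]=-\overline{r_2[E]}$, show that $I_k>0$ for $0<|E|<4$ and $k=1,2,3$.

## III. Stability Results

### A. Focusing case

#### 1. Near the linear limit

Let $0<g\le\frac12$ and $E=4-g$. Then $W_1[E]=3r_1[E]-1$.

Lemma 3(b) gives $\operatorname{Re}W_1\le0.81$. By (8) and $0\le\varphi\le0.455$, we have $24\operatorname{Re}r_1\ge4$, so $\operatorname{Re}W_1\ge-0.5$. Also $0\le\operatorname{Im}W_1\le(16-E^2)(2+E)f/8\le0.46$. Hence $|W_1[E]|<1$.

As $\lambda$ runs over $(0,\infty)$, $D_1(i\lambda)=|W_1(g+i\lambda)|^2$ passes from below $1$ to $4$. So (4) has an imaginary root in the sectors $k=1,5$. This proves Theorem 1(a).

The growth rate near the linear limit is explicit. As $g\to0$ from either side,
$$D_k(g\omega)\to\frac{(2-3p_k)^2-4\omega^2}{1-\omega^2}$$
locally uniformly off the real axis. By Hurwitz's theorem there is a real eigenvalue with
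$$\lambda/|\mu+8|\to\sqrt{(1-p_1)(3p_1-1)}\approx0.548.$$

#### 2. The stable window

Let $2.9\le g\le3$. For $0\le\tau<g$, the boundary value of $D_k$ is
$$D_k(\tau)=W_k[E']\,\overline{W_k[E]},\qquad E=4-g+\tau,\quad E'=4-g-\tau.$$
Here $1\le E<4$, $-2<E'\le1.1$ and $2\le E+E'\le2.2$. We claim that
$$|D_k(\tau)|>1\qquad(0\le\tau<g,\ k=1,2,3).\tag{14}$$

For each $k$, the rows of the table below cover all admissible pairs $(E',E)$. On the ranges in the last column, we bound $\operatorname{Re}W_k=2+3g\operatorname{Re}m_k$ using Lemma 2(c) or Lemma 3(b). Elsewhere we use $|W_k|\ge8.7I_k$ with Lemma 2(a,b) or Lemma 3(a), evaluated at endpoints. In the last row, both parts are used on $0.9\le E'\le1$.

| $k$ | $E'$ | $E$ | $\lvert W_k[E']\rvert\ge$ | $\lvert W_k[E]\rvert\ge$ | Real part used for |
|---|---|---|---|---|---|
| 1 | $(-2,-1.3]$ | $[3.5,4)$ | 0.246 | 4.94 | all $E$ |
| 1 | $[-1.5,-0.25]$ | $[2.25,3.5]$ | 0.502 | 2.06 | $E\ge3.3$ |
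| 1 | $[-0.25,0.25]$ | $[1.75,2.45]$ | 0.355 | 2.88 | $\lvert E'\rvert\le0.15$ |
| 1 | $[0.25,1.1]$ | $[1,1.95]$ | 0.56 | 2.41 | none |
| 2 | $(-2,-1]$ | $[3,4)$ | 4.35 | 0.242 | $E\ge3.42$ |
| 2 | $[-1,-0.6]$ | $[2.6,3.2]$ | 2.86 | 0.361 | none |
| 2 | $[-0.6,0]$ | $[2,2.8]$ | 1.55 | 0.663 | all $E'$ |
| 2 | $[0,1.1]$ | $[1,2.2]$ | 0.89 | 1.21 | $E'\le0.1$ |
| 3 | $(-2,-1]$ | $[3,4)$ | 2.67 | 0.377 | $E\ge3.54$ |
| 3 | $[-1,0.2]$ | $[2,3.2]$ | 2.4 | 0.486 | all $E'$ |
| 3 | $[0,1.1]$ | $[1,2]$ | 1.05 | 1.05 | $E'\le1$ |

Every product exceeds $1$, which proves (14).

We now exclude roots of (4). Write $W_\pm=W_k(g\pm\omega)$. For $\operatorname{Im}\omega>0$, these lie in opposite open half-planes, so $D_k\notin(-\infty,0]$.

Suppose that $\omega=g+d+i\eta$ with $d,\eta>0$, and that $D_k(\omega)\in(0,1]$. Since $H\ge0$, the spectral theorem gives
$$a:=\operatorname{Re}W_->2,\qquad|\operatorname{Im}W_-|\le\eta(a-2)/d.$$
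Then $W_+=D_k/W_-$ satisfies $|W_+|<\frac12$ and
$$\operatorname{Im}W_+\le\frac{\eta(a-2)}{da^2}\le\frac\eta{8d}.$$
On the other hand, the Cauchy–Schwarz inequality gives $\operatorname{Im}m_k(g+\omega)\ge\eta|m_k(g+\omega)|^2$, so
$$\operatorname{Im}W_+\ge\frac{\eta|W_+-2|^2}{3g}\ge\frac{3\eta}{4g}.$$
Hence $d\le g/6$. It follows that $D_k\notin(-\infty,1]$ whenever $|\operatorname{Re}\omega|\ge4$ and $\operatorname{Im}\omega>0$.

Finally, take a tall rectangle with base $[-4,4]$, indented above the poles $\pm g$. On its boundary $D_k$ avoids $(-\infty,1]$:

- For $|\tau|<g$, this follows from (14), $I_k[E]>0$ and $I_k[E']\ge0$.
- For $g<|\tau|\le4$, one factor is real and positive and the other is nonreal.
- On small indentations, $|D_k|$ is large, since $p_k>0$ and $W_k(2g+i0)\ne0$.
- On the vertical sides it was just proved, and on the top $D_k$ is close to $4$.

So $D_k-1$ has winding number zero and no zeros inside. This proves Theorem 1(b).

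#### 3. The upper threshold

Put $Z_k=-1/m_k$. This Herglotz function has the representation
$$Z_k(z)=z-h_k-\sigma_k(z),\qquad\sigma_k(z)=\int_{[0,8]}\frac{d\nu_k(y)}{z-y},$$
with $\nu_k$ a positive measure. Expanding (8) at infinity shows that $\nu_k$ has mass $2h_k$ and mean $3$. By Jensen's inequality and the location of the support,
$$\frac{2h_k}{x-3}\le\sigma_k(x)\le\frac{2h_k}{x-8}\qquad(x>8).\tag{15}$$

The function $Z_k$ is continuous up to the real axis, and $0<Z_k(x)<x$ for $x\ge8$. Lemma 1 gives
$$Z_1(4)\approx2.9601,\quad Z_2(4)\approx-74.12,\quad Z_3(4)\approx-6.7259,\quad Z_3(8)\approx1.4111.$$

Equation (4) is equivalent to
$$\tilde D_k(\omega):=V_k(g+\omega)V_k(g-\omega)=1,\qquad V_k=2-Z_k/g.$$
For real $\tau\ge0$ with $g+\tau\ge8$, put $x=g-\tau$. Then
$$g^2\tilde D_k(\tau)=\big(2g-\overline{Z_k(x+i0)}\big)\,c,\qquad c=x+h_k+\sigma_k(2g-x).\tag{16}$$

**Lemma 4.** Let $g\ge5$.

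(i) Sector $k$ is unstable if the following three conditions hold:

- (A) $\tilde D_k(\tau)\notin(-\infty,1]$ for $0\le\tau\le|g-8|$;
- (B) $\tilde D_k(g-4)\ne1$ if $g>6$;
- (C) $\theta:=h_k(g-3)/(g-4)<g\min(\frac12,2p_k)$.

(ii) Sector $k$ is stable if $g>8$ and $\tilde D_k(\tau)\le1$ for some $\tau\in[0,g-8]$.

*Proof.* At infinity, $\tilde D_k\sim-\omega^2/g^2$. By the argument principle and reflection symmetry, $\tilde D_k-1$ has $1+\Delta/\pi$ zeros in the upper half-plane. Here $\Delta$ is the change of its argument along $[0,\infty)$, passing above any real zeros. By (16), $\operatorname{Im}\tilde D_k\ge0$ for $|g-8|<\tau<g$, with equality only at $\tau=g-4$.

(i) Let $\tau=g+d$ with $d\ge0$. Since $m_k(-d)\ge p_k/d$, Eqs. (15), (16) and condition (C) give
$$g^2\tilde D_k\le(\theta-d)_+(2g+d/p_k)\le2g\theta<g^2.$$
By (A) and (B), the argument of $\tilde D_k-1$ therefore goes from $0$ to $\pi$. So $\Delta=\pi$ and there are two zeros.

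(ii) For $g\ge8$ we have $V_k(g)>1$, so $\tilde D_k(0)>1$. Replace the level $1$ by $1+\delta<\tilde D_k(0)$, avoiding the values of $\tilde D_k$ at $g-8$, $g-4$ and $g$. Each real zero contributes $-\pi$ to $\Delta$, counted with multiplicity. There are two cases:

- If $\tilde D_k(g-8)<1+\delta$, there is a zero in $(0,g-8)$, and the interval $(g-8,g)$ contributes at most $0$.
- Otherwise there are at least two zeros in $(0,g-8)$, and $(g-8,g)$ contributes at most $\pi$.

In both cases $\Delta\le-\pi$. So $\tilde D_k$ omits $1+\delta$ in the upper half-plane for arbitrarily small $\delta>0$. By the open mapping theorem it omits $1$. ∎

Define
$$g_k=\min\Big\{g>8:\ \big(2g-Z_k(x)\big)\big(x+h_k+\sigma_k(2g-x)\big)\le g^2\ \text{ for some }x\in[8,g]\Big\}.\tag{17}$$
For fixed $x$, both $(2g-Z_k(x))/g^2$ and $c$ decrease with $g$. Hence sector $k$ is stable for all $g\ge g_k$, while (A) holds for $8\le g<g_k$.

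Since $g\ge x>Z_k(x)$, the inequality in (17) is equivalent to
$$g\ge c+\sqrt{c\,\big(2h_k+\sigma_k(x)+\sigma_k(2g-x)\big)}.\tag{18}$$
After the lower bounds from (15) stated below are inserted, the right side increases with $x\ge8$. This gives the following estimates.

- With $\sigma_2(x)\ge6/(x-3)$ and $\sigma_2(2g-x)\ge0$, we get $g_2\ge11+\sqrt{79.2}>19.8$.
- For $k=3$ and $g\le23.8$, we have $\sigma_3(x)\ge8/(x-3)$ and $\sigma_3(2g-x)>0.218$. So $g_3\ge12.218+\sqrt{12.218\cdot9.818}>23.1$.
- At $g=23.8$ and $x=8$, the left side of (17) for $k=3$ is below $46.19\cdot12.254<g^2$. So $g_3<23.8$.
- At $g=23$ and $x=8$, we have $c\le11.2$ for $k=1,2$. So $g_1,g_2\le23$.

Thus all sectors are stable for $g\ge g_3$, and $15.1<g_3-8<15.8$. This proves Theorem 1(d).

#### 4. Instability below the threshold

We apply Lemma 4(i) on three ranges. In each of them, (C) follows at once from (10).

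*For $19.8\le g<g_3$, take $k=3$.* Condition (A) was shown above. Condition (B) holds because
$$g^2\tilde D_3(g-4)\le8.29(2g+6.73)<g^2.$$

*For $8\le g\le19.8$, take $k=2$.* Condition (A) holds since $g<g_2$. Condition (B) holds because
$$g^2\tilde D_2(g-4)\ge7(2g+74)>g^2.$$

*For $5\le g\le8$, take $k=1$.* Condition (B) follows from $5(2g-2.961)>g^2$ on $[6,8]$.

For (A), use $Z_1=z/(1-r_1)$, $r_1[-E]=-\overline{r_2[E]}$, and Lemmas 2(d) and 3(c). These give
$$|Z_1(x)|\le0.946x\ \text{ on }[4,8],\qquad|Z_1(x)|\le0.843x\ \text{ on }[3,4]\cup[6,8].$$
On $[2,3]$, Lemma 2(b) gives $\operatorname{Re}Z_1\le1/(2I_1)\le1.8$.

Let $0\le\tau\le8-g$. Both numbers $\operatorname{Re}V_1(g\pm\tau)$ are positive, and their product $\Pi$ exceeds $1$:

- If $g-\tau\ge4$, then $\tau\le g/3$, and $\Pi\ge1.054^2-0.946^2/9>1$.
- If $3\le g-\tau\le4$, then $g+\tau\ge6$ and $\tau\le3g/5$. So $\Pi\ge1.157^2-0.36\cdot0.843^2>1$.
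- If $2\le g-\tau\le3$, then $g+\tau\ge6$, and $g^2\Pi\ge(2g-6.75)(2g-1.8)>g^2$.

This gives (A) and completes the proof of Theorem 1. ∎

For $g\ge8$ and imaginary $\omega$, we have $\operatorname{Re}V_k(g+\omega)>1$ for $k=1,2,3$, so $\tilde D_k>1$. The instability on $0\le\mu<\mu_*$ is therefore purely oscillatory.

### B. Defocusing case

The argument here follows [5]. The new input is the evaluation (10) for the doubly degenerate flat band.

For $g<0$, the problem is $\lambda^2w=-L_+L_-w$, where
$$L_-=-H-|g|(1-\chi)\le0,\qquad L_+=-H-|g|(1-3\chi).$$
The nonzero values of $\lambda^2$ belong to the spectrum of the self-adjoint operator $|L_-|^{1/2}L_+|L_-|^{1/2}$, so they are real.

The $H$-cyclic subspaces generated by the $e_k$ are mutually orthogonal and reduce $L_\pm$. On the $k$-th one, $L_+$ is a rank-one perturbation of a negative definite operator. It has one positive eigenvalue if $3|g|m_k(g)>1$, and none otherwise. This bounds the number of positive $\lambda$ in that sector.

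Conversely, suppose $k\ne0$ and $3|g|m_k(g)>1$. Since $|g|m_k(g)<1$, we have $|W_k(g)|<1$. Hence $D_k(i\lambda)$ crosses $1$, and the bound is attained.

By the spectral theorem, $|g|m_k(g)$ increases strictly from $p_k$ to $1$ as $|g|$ runs over $(0,\infty)$. By (10), $p_1>\frac13>p_2,p_3$. So the sectors $k=1,5$ are always unstable. The sectors $k=2,4$ and $k=3$ are unstable exactly below $\mu_2$ and $\mu_3$, respectively, where $\mu_k$ is the unique solution in $\mu<-8$ of
$$h_kr_k[-4-\mu]=\tfrac23.$$
This proves Theorem 2. ∎

## IV. Conclusions and Future Work

On the infinite pyrochlore lattice, the focusing hexagon changes stability at least three times as its amplitude grows. The exact final threshold is consistent with the numerical value $\mu\approx16$ of [1]. In the defocusing case, the two thresholds correspond to the two bifurcations reported there.

The stable window corrects the picture of instability throughout the linear band, but it does not conflict with computations on finite lattices. For truncations exhausting the lattice, the resolvent entries on the hexagon converge locally uniformly off the real axis, and the eigenvalues remain bounded. Hurwitz's theorem and Theorem 1(b) then force the largest growth rate in the window to tend to zero. Any instability seen there is a finite-size effect.

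Two questions remain. First, criterion (4) is exact for every $\mu$, but our estimates do not decide it on $(-7.5,-5.1)$ and $(-5,-3)$, so the endpoints of the window are not located. Second, our results are spectral. Whether harmonics of the internal modes cause a slow nonlinear instability in the spectrally stable ranges is left open.

## References

[1] F. Palmero Ramos, A. Saxena and P. G. Kevrekidis, *Nonlinear localized states on a pyrochlore lattice*, arXiv:2606.15855.

[2] D. L. Bergman, C. Wu and L. Balents, Phys. Rev. B **78**, 125104 (2008).

[3] R. A. Vicencio and M. Johansson, Phys. Rev. A **87**, 061803(R) (2013).

[4] C. Danieli, A. Maluckov and S. Flach, Low Temp. Phys. **44**, 678 (2018).

[5] C. Shi, R. Parker, P. G. Kevrekidis and M. I. Weinstein, *Stability theory of flat band solitons in nonlinear wave systems*, arXiv:2511.05671.

[6] J. L. Marín and S. Aubry, Physica D **119**, 163 (1998).

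[7] G. S. Joyce, Phil. Trans. R. Soc. A **273**, 583 (1973).

[8] M. D. Rogers, Ramanujan J. **18**, 327 (2009); H. H. Chan and W. Zudilin, Mathematika **56**, 107 (2010).

[9] J. M. Borwein, A. Straub, J. Wan and W. Zudilin, *Densities of short uniform random walks*, Canad. J. Math. **64**, 961 (2012). The recurrence and the identities behind (5) are collected in Secs. 2 and 4. The function $2f/\pi$ is their four-step density.

[10] *NIST Digital Library of Mathematical Functions*, Chap. 15.
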